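# Round robin is the optimal picking sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents with random preferences take turns picking indivisible items. Bouveret and Lang (2011) asked which order of turns maximizes expected total utility. Kalinowski, Narodytska and Walsh (2013) proved that round robin is optimal for two agents with uniformly random rankings and Borda scores, and conjectured that it is optimal for all convex scores. We prove this conjecture for every number of agents and items, and for every Plackett–Luce distribution of rankings. For Borda and lexicographic scores, round robin is the unique optimum. We also treat cardinal random utilities, and determine the optimal egalitarian Borda welfare under uniform rankings up to an additive constant.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ items. A *picking sequence* is a word $\pi\in[n]^m$. At turn $t$, agent $\pi_t$ takes her favourite available item. *Round robin* is the sequence $\rho=1,2,\dots,n,1,2,\dots$.

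Utilities are additive and are given by a nondecreasing *scoring function* $f:[m]\to\mathbb R$. The item that an agent ranks $y$-th from the bottom is worth $f(y)$ to her. Put $\Delta_y=f(y+1)-f(y)$, and call $f$ *convex* if $\Delta_y$ is nondecreasing. The standard examples are Borda scores $f(y)=y$ and lexicographic scores $f(y)=2^{y-1}$.

Fix weights $w_j>0$ for $j\in M$. A *$w$-random* element of $S\subseteq M$ equals $j$ with probability $w_j/w(S)$, where $w(S)=\sum_{j\in S}w_j$. A *Plackett–Luce (PL) ranking* is built from the top by repeatedly choosing a $w$-random unranked item. Equal weights give a uniformly random ranking. Unequal weights make agents tend to want the same items.

The agents' rankings are independent. Let $U_i(\pi)$ be agent $i$'s expected utility, and let $W(\pi)=\sum_iU_i(\pi)$.

### Previous results

Bouveret and Lang [1] posed the problem of maximizing $W(\pi)$, or $\min_iU_i(\pi)$, for uniform rankings. From computations on small instances, they conjectured that round robin maximizes $W$ for Borda scores.

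Kalinowski, Narodytska and Walsh [2] proved this for $n=2$. For fixed $n$ they showed that $U_i(\rho)=m^2/(n+1)+O(m)$ and that round robin is within $O(m)$ of optimal. They conjectured that it is exactly optimal for all convex scoring functions.

Walsh's survey [3, §5] lists both the case $n\ge3$ and the convex conjecture as open. Recent accounts [5, 6] still cite the two-agent theorem, and I know of no later progress on either question.

### New results

**Theorem 1.** Let $n$, $m$ and the PL weights be arbitrary, and let $f$ be nondecreasing and convex. Then $W(\pi)\le W(\rho)$ for every $\pi$. If $f$ is also strictly increasing, equality holds only when $\pi$ equals $\rho$ up to renaming the agents.

The equal-weight case settles both open questions. Theorem 1 also shows that round robin with a uniformly random order of agents maximizes the minimum expected utility among all lotteries over picking sequences.

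For uniform rankings, much less than convexity is needed.

**Theorem 2.** For uniform rankings, round robin maximizes $W$ whenever
$$0\le\Delta_1\le2\Delta_2\le\dots\le(m-1)\Delta_{m-1}.$$
For $n=2$ and $m=3$, this condition on a nondecreasing $f$ is also necessary.

This covers concave scores such as $\sqrt y$ and $\log y$. Next we reduce the uncertainty in the egalitarian optimum from $O(m)$ to $O(1)$.

**Theorem 3.** For uniform rankings, Borda scores and $m\ge n$,
$$\max_\pi W(\pi)=W(\rho)=\frac{m+1}{n+1}\Bigg(\frac{n(2m+1-n)}2+\sum_{c=1}^{n-1}(n-c)\prod_{\substack{k\in[m]\\k\equiv c\ (\mathrm{mod}\ n)}}\frac k{k+1}\Bigg).$$
For fixed $n$ and $m\to\infty$,
$$\max_\pi\min_iU_i(\pi)=\frac{W(\rho)}n-O(1).$$
An explicit sequence that changes the order of the agents only $n-1$ times achieves this bound.

Finally, we replace scores by independent integrable utilities $u_{ij}$, where $u_{ij}$ has distribution function $F^{w_j}$ and $F$ is continuous. An *adaptive policy* may choose each picker after seeing which items have been taken so far.

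**Theorem 4.**

(a) If $F$ is log-concave, round robin maximizes expected total utility among all adaptive policies.

(b) Suppose the support of $F$ is a bounded interval. If round robin is optimal for two agents, every $m$ and every choice of equal weights, then $F$ is log-concave.

Part (a) includes i.i.d. uniform, normal and exponential utilities. It also includes the logit model, in which $u_{ij}$ is an arbitrary common value $v_j$ plus Gumbel noise: take $F(u)=\exp(-e^{-u})$ and $w_j=e^{v_j}$.

### Method

The starting point is the deferred-decision description of round robin that Manurangsi and Suksompong [4, Lemma 3.2 of the arXiv version] used to study envy-freeness. After an agent picks, her values for the remaining items are fresh samples, conditioned only on lying below that pick. Her outcome is therefore a Markov chain whose law depends only on the times of her own turns. A related independence property, for PL rankings and sequences in which each agent's turns are consecutive, appears in [5].

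We apply this description to arbitrary sequences. We show that the expected value of a pick is a decreasing, supermodular function of the agent's turn times. An uncrossing argument then transforms any sequence into round robin without losing welfare.

## 2. An uncrossing lemma

Let $V$ be a real function on the nonempty subsets of $[m]$, and put
$$W_V(\pi)=\sum_{t=1}^mV(\{s\le t:\pi_s=\pi_t\}).$$
For $t\ge2$ let
$$\mathcal L_t=\{a\in\mathbb Z^t:0\le a_1<\dots<a_t\le m\}.$$
This set is closed under coordinatewise minimum $\wedge$ and maximum $\vee$. We write $V(a)$ for the value of $V$ on the set of nonzero entries of $a$, so a leading $0$ is a dummy turn. Let $e_p$ be the $p$-th unit vector.

**Lemma 5.** Suppose that the following hold for all $t\ge2$, whenever all the arguments lie in $\mathcal L_t$:

- **(M)** $V(a)\ge V(a+e_p)$;
- **(S)** $V(a)-V(a+e_p)\ge V(a+e_q)-V(a+e_p+e_q)$ for $p<q$.

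Then $\rho$ maximizes $W_V$. If all these inequalities are strict, $\rho$ is the only maximizer up to renaming.

*Proof.* If $c\le a$ in $\mathcal L_t$, we can walk from $c$ to $a$ inside $\mathcal L_t$ by unit steps, always increasing the last coordinate that differs. So (M) gives
$$V(c)\ge V(a)\qquad\text{for }c\le a.\tag{1}$$

Given $a,b\in\mathcal L_t$, take such walks $(x^u)$ from $c=a\wedge b$ to $a$, and $(y^v)$ from $c$ to $b$. They change disjoint sets of coordinates. Hence the points $x^u+y^v-c=x^u\vee y^v$ form a grid in $\mathcal L_t$. Summing (S) over the squares of this grid gives
$$V(a\wedge b)+V(a\vee b)\ge V(a)+V(b).\tag{2}$$
Under the strict hypotheses, (1) is strict for $c\ne a$, and (2) is strict for incomparable $a,b$.

Let $\tau$ be the first turn at which $\pi$ and $\rho$ differ, with $\rho_\tau=i$ and $\pi_\tau=j$. We modify $\pi$ so that it agrees with $\rho$ through turn $\tau$, without decreasing $W_V$.

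If neither $i$ nor $j$ has picked before $\tau$, exchange their names.

Otherwise their earlier turns alternate, and the last of them belongs to $j$. So $j$ has had $k\ge1$ turns, and $i$ has had $k$ or $k-1$. Let $b$ be the increasing list of all of $j$'s turns in $\pi$. Let $a$ be the corresponding list for $i$, with a $0$ prepended if $i$ has had only $k-1$ turns. Regard entries beyond the end of a list as $\infty$. Then
$$a_s<b_s\quad(s\le k),\qquad b_{k+1}=\tau<a_{k+1}.\tag{3}$$

Give $i$ the turns in $a\wedge b$, and give $j$ those in $a\vee b$. This redistributes the same turns, and the new sequence agrees with $\rho$ through turn $\tau$. Compare the contributions to $W_V$ of the length-$t$ prefixes of the two lists.

- For $t\le k$, nothing changes.
- If $t>k$ and both lists have at least $t$ finite entries, the contribution does not decrease, by (2).
- If exactly one list has at least $t$ finite entries, its prefix is replaced by that of $a\wedge b$. The contribution does not decrease, by (1).

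Other agents' contributions are unchanged. After at most $m$ modifications we reach $\rho$.

Under the strict hypotheses, (3) makes the comparison at $t=k+1$ strict. So if we start from a maximizer, only renamings can occur. ∎

## 3. Proof of Theorem 1

A PL ranking can be generated by sorting independent exponential variables of rates $w_j$ in increasing order. This gives two standard facts:

- **(P1)** Given an initial segment of a PL ranking, the rest is a PL ranking of the remaining items.
- **(P2)** The restriction of a PL ranking to a fixed subset is a PL ranking of that subset.

### 3.1 The chain seen by one agent

Reveal each agent's ranking from the top, only as far as her latest pick. Let $L_i$ be the set of items that agent $i$ ranks strictly below that pick, with $L_i=M$ before she has picked. The set $S$ of available items is contained in every $L_i$.

By (P1) and induction, given everything revealed, the agents' rankings of their sets $L_i$ are independent PL rankings. By (P2), the next item taken is then a $w$-random element of $S$, whoever takes it.

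So for a fixed agent, the pair $(S,L)$ is a Markov chain started at $(M,M)$. It has two kinds of step.

- **A (the agent picks).** Draw a PL ranking of $L$, and let $x$ be its first item in $S$. Remove $x$ from $S$, and replace $L$ by the set of items ranked below $x$.
- **O (another agent picks).** Remove a $w$-random item from $S$, and leave $L$ unchanged.

For a word $\omega$ in the letters A and O, and a function $h:2^M\to\mathbb R$, let $H_\omega h(S,L)$ be the expected value of $h$ at the final second coordinate when $\omega$ is run from $(S,L)$.

Extend $f$ linearly to $m+1$ and put $h_f(L)=f(|L|+1)$. For a nonempty set $a$ of turns, let $\omega(a)$ be the word of length $m$ with A exactly at those turns. Define
$$V(a)=H_{\omega(a)}h_f(M,M).$$
Since O-steps do not change $L$, this is the expected score of the last pick of an agent whose turns so far are $a$. Therefore $W=W_V$, and it remains to verify (M) and (S).

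Unavailable items can be deleted without affecting the chain. Precisely, let $Z\subseteq L\setminus S$. Running $\omega$ from $(S,L\setminus Z)$ has the same law as running it from $(S,L)$ and deleting $Z$ at the end. This follows by applying (P2) at each A-step. With the notation
$$\partial_Zh(L)=h(L)-h(L\setminus Z),$$
we obtain
$$H_\omega h(S,L)-H_\omega h(S,L\setminus Z)=H_\omega(\partial_Zh)(S,L).\tag{4}$$

### 3.2 Delaying one pick

**Lemma 6.** From any state $(S,L)$ with $|S|\ge2$, the outcomes of AO and OA can be coupled as $(S',L^+)$ and $(S',L^-)$ respectively, with $L^-\subseteq L^+$. The set $L^+\setminus L^-$ is nonempty with positive probability. It contains any given item of $L\setminus S$ with positive probability.

*Proof.* Draw a PL ranking of $L$. Let $x$ and $z$ be its first and second items in $S$, and let $L_x$ and $L_z$ be the sets of items ranked below them. Independently draw a $w$-random $y\in S$. Set $L^+=L_x$ and
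$$(S',L^-)=\begin{cases}(S\setminus\{x,y\},\,L_x)&\text{if }y\ne x,\\(S\setminus\{x,z\},\,L_z)&\text{if }y=x.\end{cases}$$
The pair $(S',L^-)$ is exactly the outcome of OA when the O-step removes $y$ and the A-step uses the drawn ranking.

For AO, the A-step with this ranking leads to $(S\setminus\{x\},L_x)$. Condition on the ranking down to $x$. By (P1) and (P2), $z$ is $w$-random in $S\setminus\{x\}$, independently of $y$. Conditioned on $y\ne x$, the item $y$ has the same law. So the second item removed is $w$-random in $S\setminus\{x\}$, as an O-step requires.

If $y=x$, then $L^+\setminus L^-$ contains $z$ and every item ranked between $x$ and $z$. All rankings have positive probability, so the last two claims follow. ∎

Consider words $\omega=\alpha\,\mathrm{AO}\,\beta$ and $\omega'=\alpha\,\mathrm{OA}\,\beta$, started from the same state. Run $\alpha$, apply Lemma 6, and put $Z=L^+\setminus L^-$. This set is disjoint from $S'$ because $S'\subseteq L^-$. By (4),
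$$H_\omega h-H_{\omega'}h=\mathbb E\big[H_\beta(\partial_Zh)(S',L^+)\big],\tag{5}$$
and the law of $(S',L^+,Z)$ does not depend on $\beta$. In particular,
$$H_{\alpha\mathrm{AO}\beta}\,h\ge H_{\alpha\mathrm{OA}\beta}\,h\quad\text{if $h$ is nondecreasing under inclusion.}\tag{6}$$

Identity (5) also holds for $\omega=\mathrm O\beta$ and $\omega'=\mathrm A\beta$ started from $(M,M)$. In that case take a $w$-random $x\in M$, and set $S'=M\setminus\{x\}$, $L^+=M$ and $Z=\{x\}$.

### 3.3 The two inequalities

Passing from $a$ to $a+e_p$ replaces a factor AO of the word by OA. If $a_p=0$, it instead replaces the initial O by A. In both cases (5) gives
$$V(a)-V(a+e_p)=\mathbb E\big[H_\beta(\partial_Zh_f)(S',L^+)\big],\tag{7}$$
where $\beta$ is the part of $\omega(a)$ after position $a_p+1$. The right side is nonnegative, which proves (M).

For (S), note that $a_q\ge a_p+2$ because $a+e_p\in\mathcal L_t$. Adding $e_q$ therefore replaces a factor AO inside $\beta$ by OA. Call the resulting word $\beta'$. With the same law of $(S',L^+,Z)$,
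$$V(a+e_q)-V(a+e_p+e_q)=\mathbb E\big[H_{\beta'}(\partial_Zh_f)(S',L^+)\big].\tag{8}$$

For fixed $Z$,
$$\partial_Zh_f(L)=f(|L\setminus Z|+|L\cap Z|+1)-f(|L\setminus Z|+1).$$
This is nondecreasing in $|L\cap Z|$ because $f$ is nondecreasing. It is nondecreasing in $|L\setminus Z|$ because $f$ is convex. So (6) applies to $\partial_Zh_f$ and shows that (7) is at least (8). This proves (S), and Lemma 5 gives the optimality of $\rho$.

### 3.4 Uniqueness

First let $f(y)=y$, so that $\partial_Zh_f(L)=|L\cap Z|$. With positive probability $Z$ contains an item $u$, which is unavailable. An unavailable item of $L$ stays in $L$ through any further steps with positive probability, since it may be ranked last each time. So (7) is positive.

Apply (5) again, to $\beta$ and $\beta'$. It shows that (7) minus (8) equals
$$\mathbb E\,|L_{\rm final}\cap Z\cap Z'|,$$
where $Z'$ comes from the second use of Lemma 6, and the chain continues from $L^+$ after each use. With positive probability, $u$ stays in $L$ until the second use, belongs to $Z'$, and then stays in $L$ to the end. So (S) is strict too, and Lemma 5 gives uniqueness for Borda scores.

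Now let $f$ be strictly increasing and convex, with $m\ge2$. Write $f(y)=\Delta_1y+g(y)$, where $\Delta_1>0$ and $g$ is nondecreasing and convex. Since $W$ is linear in the scoring function, uniqueness for $f$ follows. ∎

## 4. Proof of Theorem 2

Let the rankings be uniform. Write $y=|L|+1$ for the Borda score of the agent's latest pick, so that $y=m+1$ initially. If she next picks when $k$ items are available, the new Borda score $Y'$ is the maximum of a uniformly random $k$-subset of $[y-1]$.

Let $R_d(y)=y(y+1)\cdots(y+d-1)$, with $R_0=1$. Then
$$\mathbb E R_d(Y')=\frac{\sum_{z=k}^{y-1}\binom{z-1}{k-1}R_d(z)}{\binom{y-1}k}=\frac{R_d(k)\binom{y+d-1}{k+d}}{\binom{y-1}k}=\frac k{k+d}R_d(y).$$
Write $V_f$ to show the dependence of $V$ on $f$. Put $\mu_0=0$, put $\mu_s=1/(m+1-s)$ for $s\in[m]$, and let $\lambda_s=1/(1+d\mu_s)$. Iterating the last identity gives
$$V_{R_d}(a)=R_d(m+1)\prod_p\lambda_{a_p}.\tag{9}$$

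Define $Df(y)=y\,(f(y+1)-f(y))$ and $\gamma_s=\mu_{s+1}-\mu_s>0$. Direct calculation gives
$$DR_d=dR_d,\qquad\lambda_s-\lambda_{s+1}=\gamma_s\,d\,\lambda_s\lambda_{s+1}.$$
Let $B$ consist of the nonzero entries of $a$ together with $a_p+1$, and let $B'=B\cup\{a_q+1\}$. For $f=R_d$, formula (9) yields
$$V_f(a)-V_f(a+e_p)=\gamma_{a_p}V_{Df}(B),\tag{10}$$
$$V_f(a)-V_f(a+e_p)-V_f(a+e_q)+V_f(a+e_p+e_q)=\gamma_{a_p}\gamma_{a_q}V_{D^2f}(B').\tag{11}$$
Every function on $[m]$ is a linear combination of the $R_d$, so these identities hold for every $f$.

An agent's $r$-th pick has Borda score at most $m+1-r$. Since $|B|\ge2$ and $|B'|\ge3$, the quantity $V_{Df}(B)$ is an average of values of $Df$ on $[m-1]$, and $V_{D^2f}(B')$ is an average of values of $D^2f$ on $[m-2]$. The hypothesis says exactly that these values are nonnegative. So Lemma 5 applies.

For $m=3$, identity (11) with $a=(0,2)$ gives
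$$W(121)-W(112)=\frac{2\Delta_2-\Delta_1}6,$$
which proves necessity. ∎

## 5. Proof of Theorem 3

Suppose agent $i$ picks when $k_1>\dots>k_r$ items are available. Put
$$P_s=\prod_{h\le s}\frac{k_h}{k_h+1},\qquad g_s=k_s-k_{s+1},\qquad k_{r+1}=0.$$
By (9) with $d=1$, we have $U_i=(m+1)\sum_{s=1}^rP_s$. This case of (9) also follows from the recursion in [2, Lemma 1].

The identity $(g_s+1)P_s=k_sP_{s-1}-k_{s+1}P_s$ telescopes to $\sum_s(g_s+1)P_s=k_1$. Hence
$$\frac{n+1}{m+1}U_i=k_1+\sum_{s=1}^r(n-g_s)P_s.\tag{12}$$
In round robin, $k_1=m+1-i$ and $g_s=n$ for $s<r$. The last gaps $g_r=k_r$ of the $n$ agents are $1,\dots,n$ in some order. Summing (12) gives the stated formula for $W(\rho)$.

Theorem 1 gives $\min_iU_i(\pi)\le W(\rho)/n$ for every $\pi$. We now construct a sequence that matches this bound up to $O(1)$. Fix $n\ge2$, and let implied constants depend on $n$.

Split the turns into rounds of length $n$, the last possibly incomplete. Consider any sequence in which no agent picks twice in a round, and write $P_{i,s}$ for agent $i$'s product $P_s$. For fixed $c>0$ and $m-ns\ge cm$,
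$$\log P_{i,s}=-\sum_{h\le s}\Big(\frac1{m-nh}+O(m^{-2})\Big)=\frac1n\log\Big(1-\frac{ns}m\Big)+O(1/m).\tag{13}$$

Let $\rho'$ be round robin in the order $n,1,\dots,n-1$. Let $\varepsilon_i=(n-k_r)P_r$ be the last term of (12) for agent $i$ under $\rho'$. The products $P_s$ decrease in $s$, and (13) holds for every $c>0$, so $\varepsilon_i\to0$ as $m\to\infty$. Define
$$x_i=\frac{n-i+\varepsilon_i-\varepsilon_n}n\quad(i\le n),\qquad N_j=\Big\lfloor\frac{m(1-x_j^n)}n\Big\rfloor\quad(j<n).$$
Then $x_n=0$ and $x_j\to1-j/n$. For large $m$ we have $1\le N_1<\dots<N_{n-1}$ and $m-nN_{n-1}\ge m/(2n)^n$.

**The sequence.** Start with the order $1,\dots,n$. For $j=1,\dots,n-1$, move agent $j$ from the front of the order to the back after round $N_j$.

By (13), $P_{i,N_j}=x_j+O(1/m)$ for every $i$ and every $j<n$. At the $j$-th change, agent $j$ has gap $2n-1$ and every other agent has gap $n-1$. All other gaps equal $n$, except possibly each agent's last.

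After round $N_{n-1}$ the sequence agrees with $\rho'$. By (13), an agent's products in the two sequences at that round have ratio $1+O(1/m)$. So her last term in (12) is $\varepsilon_i+O(1/m)$. Altogether,
$$\frac{n+1}{m+1}U_i=m+1-i+\sum_{j<n}x_j-nx_i+\varepsilon_i+O(1/m).$$

By the choice of $x_i$, the right side is independent of $i$ up to $O(1/m)$. Its sum over $i$ is
$$\sum_i(m+1-i+\varepsilon_i)+O(1/m)=\frac{n+1}{m+1}W(\rho')+O(1/m).$$
Since $W(\rho')=W(\rho)$, every agent has $U_i=W(\rho)/n+O(1)$. ∎

## 6. Proof of Theorem 4

In both parts, $F$ is strictly increasing where $0<F<1$. Put $r(x)=F^{-1}(e^{-x})$ for $x>0$. This is the inverse of the decreasing function $-\log F$, so $r$ is convex exactly when $F$ is log-concave.

We may write $u_{ij}=r(E_{ij})$, where the *clocks* $E_{ij}$ are independent exponentials of rates $w_j$. An agent picks the available item with her smallest clock.

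**(a)** Randomized policies are mixtures of deterministic ones, so fix a deterministic adaptive policy. Let $c_i$ be the clock of agent $i$'s latest pick, initially $0$.

Given the past picks and their clocks, the variables $E_{ij}-c_i$, for all agents $i$ and available items $j\in S$, are independent exponentials of rates $w_j$. This follows by induction from memorylessness. When agent $i$ picks, the item is $w$-random in $S$, and $c_i$ increases by an independent exponential of rate $w(S)$. The excesses of her other clocks over the new $c_i$ are again independent exponentials.

Consequently the order $\sigma$ in which the items are taken is a PL ranking, under every policy. Given $\sigma$, the clock increments at turns $1,\dots,m$ are independent exponentials with means
$$\mu_t=1/w(\{\sigma_t,\dots,\sigma_m\}).$$
Setting $\mu_0=0$, we have $\mu_0<\mu_1<\dots<\mu_m$.

Given $\sigma$, the policy is a fixed sequence $\pi$. Its conditional expected welfare is $W_{V_\sigma}(\pi)$, where
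$$V_\sigma(a)=\mathbb E\,r\Big(\sum_p\xi_p\mu_{a_p}\Big)$$
and the $\xi_p$ are independent exponentials of mean $1$. These values are finite, because each is the expectation of an integrable utility conditioned on an event of positive probability.

For fixed $\xi$, adding $e_p$ or $e_q$ to $a$ increases the argument of $r$ by some $\delta\ge0$ or $\delta'\ge0$ respectively. Since $r$ is decreasing and convex,
$$r(x)-r(x+\delta)\ge r(x+\delta')-r(x+\delta+\delta')\ge0.$$
Taking expectations gives (M) and (S). By Lemma 5, round robin is optimal for every $\sigma$, and averaging over $\sigma$ proves (a).

The problem conditional on $\sigma$ is one of scheduling jobs on parallel machines. It is a fixed-assignment analogue of the problem for which Weber, Varaiya and Walrand [7] proved the shortest-expected-processing-time rule optimal.

**(b)** Here $r$ is bounded and continuous. Take $n=2$, $m=2N+2$, and all weights equal to $1/\theta$. With $\xi,\xi_1,\dots,\xi_N$ independent exponentials of mean $1$, put
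$$X=\sum_{s=1}^N\frac{\xi_s}{2s+2},\qquad Y=\sum_{s=1}^N\frac{\xi_s}{2s+1}.$$
The representation in (a) did not use convexity. Comparing round robin with the sequence that exchanges its last two turns gives, for all $N$ and $\theta>0$,
$$\mathbb E\big[r(\theta(X+\xi/2))+r(\theta(Y+\xi))-r(\theta(X+\xi))-r(\theta(Y+\xi/2))\big]\ge0.\tag{14}$$

These inequalities persist if $r$ is replaced by $x\mapsto\int r(vx)\varphi(v)\,dv$, where $\varphi$ is a smooth probability density compactly supported in $(0,\infty)$. Such functions are smooth and bounded, and they converge pointwise to $r$ as $\varphi$ concentrates at $1$. It therefore suffices to prove convexity for smooth bounded $r$ satisfying (14).

Suppose $r''\le-c<0$ on $[(1-3\eta)x_0,(1+3\eta)x_0]$, where $x_0>0$ and $0<\eta<1/3$. Let $\nu=\mathbb EX$, which tends to infinity with $N$, and take $\theta=x_0/\nu$.

Let $G$ be the event that $|X-\nu|$, $Y-X$ and $\xi$ are all at most $\eta\nu$. Because $\sum s^{-2}<\infty$, the fourth moments of these three variables are bounded uniformly in $N$. So $\Pr(G^c)=O(\nu^{-4})$.

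On $G$, the expression inside the expectation in (14) equals
$$\theta^2\int_X^Y\!\int_{\xi/2}^{\xi}r''(\theta(u+v))\,dv\,du\le-\frac{c\,\theta^2\xi_1\xi}{24},$$
where we used $Y-X\ge\xi_1/12$. Off $G$ the expression is bounded. Hence the left side of (14) is at most
$$-\frac{c\,x_0^2(1-o(1))}{24\nu^2}+O(\nu^{-4}),$$
which is negative for large $N$. This contradiction shows that $r$ is convex. ∎
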